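\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{ex}[teo]{Example}
\newtheorem{obs}[teo]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\tm}{\widetilde{\M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title[Du Bois pairs and Schubert positivity for matroids]{Du Bois pairs and $K$-theoretic\\ Schubert positivity for matroids}
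\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berget and Fink conjectured that the equivariant $K$-class of every matroid has Schubert coefficients that alternate in sign. We make three contributions to this problem. First, we extend the positivity theorems of Brion and of Anderson, Griffeth and Miller from varieties with rational singularities to Du Bois pairs with Cohen--Macaulay ideal sheaf. Second, we deduce the conjecture, equivariantly and for all Schubert classes, for every matroid whose base polytope can be tiled by base polytopes of complex-realizable matroids. This covers doubly exponentially many matroids that are neither realizable nor paving. Third, we show that the conjecture is inherited by relaxations of stressed subsets in an arbitrary matroid. We do not prove the conjecture for all matroids.
\end{abstract}

\maketitle

\section{Introduction}

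\subsection{Overview}
In 2002, Buch \cite{buch} found that the structure constants of the $K$-theory of a Grassmannian alternate in sign. Brion \cite{brion} explained this geometrically: the same signs occur in the Schubert expansion of any subvariety with rational singularities of a complex flag variety. Anderson, Griffeth and Miller \cite{agm} obtained the torus-equivariant version.

To state these results, let $G$ be a complex semisimple group of adjoint type, with maximal torus, Borel and parabolic subgroups $T\subseteq B\subseteq P$. Write $X=G/P$, and let $X_w\subseteq X$ be the $B$-stable Schubert variety of dimension $\ell(w)$. If $\alpha_1,\ldots,\alpha_l$ are the simple roots, put $z_i=e^{-\alpha_i}-1\in R(T)$.

\begin{defi}
A class $\sum_w a_w[\OO_{X_w}]\in K_T(X)$ is \emph{$d$-positive} if
\[ (-1)^{d-\ell(w)}a_w\in\mathbb{Z}_{\geq0}[z_1,\ldots,z_l]\qquad\text{for all } w.\]
\end{defi}

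The structure sheaf of a $d$-dimensional $T$-stable subvariety with rational singularities is the model example of such a class. Torus orbit closures in $\Gr(r,n)$ are of this kind, and their classes depend only on the matroid of the orbit. Speyer \cite{speyer09} and Fink and Speyer \cite{fink-speyer} extended these classes to a class $y(\M)\in K_T(\Gr(r,n))$ for every matroid $\M$ of rank $r$ on $n$ elements. Denote the base polytope of $\M$ by $\Poly(\M)$. Transported from the space of matrices to the Grassmannian, the conjecture of Berget and Fink reads as follows.

\begin{conj}[\cite{berget-fink}]\label{conj}
For every matroid $\M$, the class $y(\M)$ is $\dim\Poly(\M)$-positive.
\end{conj}

This holds when $\M$ is realizable over $\C$ \cite{berget-fink}. For other matroids, the results that we know of concern parts or relatives of the statement. Hamre \cite{hamre} treated the non-equivariant Chow classes of sparse paving matroids. Speyer's $g$-polynomial, which records a few linear functionals of $y(\M)$, has non-negative coefficients; see \cite{berget-fink-activity,efl,gpositivity}. Wang \cite{wang} proved sign alternation for the $K$-polynomials of tuples of matroids in the monomial basis.

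There is a basic difficulty in going beyond realizable matroids by cutting and pasting polytopes. Suppose that $\Poly(\M)$ is split into $\Poly(\M_1)$ and $\Poly(\M_2)$ along $\Poly(\M_{12})$. Then
\[y(\M)=y(\M_1)+y(\M_2)-y(\M_{12}).\]
One would like to interpret $y(\M_2)-y(\M_{12})$, and its analogues for overlapping or non-face-to-face tilings, as the class of a single sheaf. That sheaf is the ideal of a union of boundary divisors of a toric variety. This leads to a positivity theorem for pairs.

\subsection{Outline and main results}
Section \ref{sec:review} lists the results that we quote. In Section \ref{sec:pairs} we study \emph{Du Bois pairs}, by which we mean a scheme $Y$ and a closed subscheme $D$, possibly empty, both reduced and with Du Bois singularities. Neither is assumed to be normal or irreducible. Our first main result is the following.

\begin{teo}\label{main1}
Let $(Y,D)$ be a Du Bois pair with an action of $T$, and let $f\colon Y\to X$ be finite and equivariant. If the ideal sheaf $\II_D$ is Cohen--Macaulay of pure dimension $d$, then $[f_*\II_D]$ is $d$-positive.
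\end{teo}

We prove this in Section \ref{sec:schubert}, as Theorem \ref{thm:positivity}. It applies, for instance, to Cohen--Macaulay subschemes that are semi-log canonical, or that are unions of Richardson varieties.

The overall plan of the proof is Brion's, and the mixing spaces and the translations we use on them come from \cite{agm}. In place of Kawamata--Viehweg vanishing we use the Hodge-theoretic argument for Kodaira vanishing on Du Bois spaces, due to Koll\'ar and Kov\'acs \cite{kollar95,kovacs}. The fact that Schubert cells are affine plays a similar role in the work of Sch\"urmann, Simpson and Wang \cite{ssw}.

In Section \ref{sec:matroids} we return to matroids. Say that $\M$ is \emph{piecewise realizable} if there are $\C$-realizable matroids $\M_i$, whose polytopes have the same affine hull as $\Poly(\M)$, and real numbers $\lambda_i\geq0$, such that
\[\one_{\Poly(\M)}=\sum_i\lambda_i\one_{\Poly(\M_i)}\]
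almost everywhere on that affine hull. Any subdivision into $\C$-realizable cells provides such an identity. The realizations of different cells need not be compatible.

\begin{teo}\label{main2}
Conjecture \ref{conj} holds for all piecewise realizable matroids.
\end{teo}

This is Corollary \ref{cor:piecewise}. The method also tolerates one cell about which nothing is known. We apply it to the relaxation of stressed hyperplanes of Ferroni, Nasr and Vecchi \cite{fnv}, in the more general form due to Ferroni and Schr\"oter \cite{ferroni-schroter}.

\begin{teo}\label{main3}
Let $\tm$ be obtained from an arbitrary matroid $\M$ by relaxing a stressed subset. If $\M$ satisfies Conjecture \ref{conj}, then so does $\tm$. If both polytopes have dimension $d$, then $y(\tm)-y(\M)$ is $d$-positive, whether or not $\M$ satisfies the conjecture.
\end{teo}

This appears as Theorem \ref{thm:relax}. We close with an upper bound in terms of uniform matroids (Corollary \ref{cor:uniform}) and with examples.

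\begin{obs}
Our results fall short of the full conjecture. For example, the base polytope of the Fano matroid contains no other base polytope of the same dimension, so Theorem \ref{main2} says nothing about it.
\end{obs}

\section{Background and conventions}\label{sec:review}

All schemes are separated and of finite type over $\C$.

\subsection{Schubert classes}
Let $B^-$ be the opposite Borel subgroup, $N$ the unipotent radical of $B$, and $\mathfrak n$ its Lie algebra. We write $e^\lambda$ for the class of the character $\lambda$.

Let $X^w$ be the $B^-$-stable Schubert variety of codimension $\ell(w)$. Its open $B^-$-orbit is an affine space, and the complement of this orbit is denoted by $\partial X^w$. Let $\xi^w$ be the ideal sheaf of $\partial X^w$ in $X^w$, viewed as a sheaf on $X$. We need two facts.
\begin{enumerate}[(S1)]
\item The coefficient of $[\OO_{X_w}]$ in a class $\kappa\in K_T(X)$ is $\chi_T(X,\kappa\cdot[\xi^w])$ \cite{graham-kumar}.
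\item Richardson varieties $X_v\cap X^w$, among them the $X^w$, have rational singularities. The scheme-theoretic intersection of two unions of Richardson varieties is again a reduced union of Richardson varieties \cite{brion,brion-kumar}.
\end{enumerate}

\subsection{Du Bois singularities}
We refer to \cite[Chapter 6]{kollar13} for the definition. Du Bois schemes are reduced, and only the following properties will be used.
\begin{enumerate}[(D1)]
\item Rational singularities and semi-log canonical singularities are Du Bois \cite{kollar13}.
\item Being Du Bois is \'etale-local, and a product of Du Bois schemes is Du Bois \cite{dubois,doherty}. Hence a scheme that is smooth over a Du Bois scheme is Du Bois.
\item If two closed subschemes and their scheme-theoretic intersection are Du Bois, then so is their union \cite{dubois}.
\item A general member of a base-point-free linear system on a Du Bois scheme is Du Bois \cite{kollar13}.
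\item If $W$ is proper, and both $W$ and a closed subscheme $D$ are Du Bois, then the natural map $H^i_c(W\smallsetminus D,\C)\to H^i(W,\II_D)$ is surjective for all $i$ \cite{kovacs}.
\end{enumerate}

\subsection{The $K$-class of a matroid}
For matroid terminology see \cite{oxley}. Here $G=\mathrm{PGL}_n$ and $X=\Gr(r,n)$. The polytope $\Poly(\M)$ is the convex hull of the indicator vectors of the bases. Its faces are base polytopes, and the endpoints of each edge differ by some $e_i-e_j$.
\begin{enumerate}[(M1)]
\item If $L\in\Gr(r,n)$ realizes $\M$, then $\overline{TL}$ is the normal toric variety of $\Poly(\M)$, and $y(\M)=[\OO_{\overline{TL}}]$. The orbit attached to a face consists of realizations of the matroid of that face \cite{white,fink-speyer}.
\item If $\sum_ic_i\one_{\Poly(\M_i)}=0$, then $\sum_ic_i\,y(\M_i)=0$ \cite{fink-speyer}.
\end{enumerate}
Real relations among indicator functions are spanned by integral ones, so (M2) holds with real coefficients too.

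\section{Du Bois pairs}\label{sec:pairs}

\subsection{Structural properties}

\begin{lem}\label{lem:unions}
Let $\mathcal S$ be a finite family of reduced closed subschemes of a variety. Assume that $\mathcal S$ is closed under unions, scheme-theoretic intersections and taking irreducible components. If the irreducible members of $\mathcal S$ have rational singularities, then all its members are Du Bois.
\end{lem}

\begin{proof}
We use induction on inclusion. Irreducible members are covered by (D1). A reducible member is the union of two smaller members, whose intersection is a smaller member as well. Now apply (D3).
\end{proof}

By (S2), it follows that $(X^w,\partial X^w)$ is a Du Bois pair. The lemma also applies to unions of orbit closures in a normal toric variety. Indeed, orbit closures are again normal toric varieties, and a sum of radical monomial ideals is radical.

\begin{lem}\label{lem:operations}
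Du Bois pairs have the following properties.
\begin{enumerate}[\normalfont(a)]
\item If $(Y_1,D_1)$ and $(Y_2,D_2)$ are Du Bois pairs, then so is their product
\[\big(Y_1\times Y_2,\;(D_1\times Y_2)\cup(Y_1\times D_2)\big).\]
Its ideal sheaf is $\II_{D_1}\boxtimes\II_{D_2}$.
\item The preimage of a Du Bois pair under a smooth morphism is a Du Bois pair, whose ideal sheaf is the pullback of the original one.
\item Let $(Y,D)$ be a Du Bois pair and $h$ a regular function on $Y$. For general $c\in\C$, the function $h-c$ is a non-zero-divisor on $\II_D$, and the fibres of $Y$ and $D$ over $c$ form a Du Bois pair with ideal sheaf $\II_D/(h-c)\II_D$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), the two parts of the boundary meet in $D_1\times D_2$, so (D2) and (D3) apply. Since we work over a field, the intersection of their ideals is $\II_{D_1}\boxtimes\II_{D_2}$. Part (b) follows from (D2) and flatness.

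For (c), apply (D4) to the system spanned by $1$ and $h$, both on $Y$ and on $D$. For general $c$, the function $h-c$ is a non-zero-divisor on $\OO_Y$, hence on $\II_D$, and on $\OO_D$. The last condition implies that $0\to\II_D\to\OO_Y\to\OO_D\to0$ remains exact modulo $h-c$.
\end{proof}

\subsection{A vanishing theorem}
In the next statement only a part of $D$ is required to have affine complement. We regard the zero sheaf as Cohen--Macaulay of every pure dimension.

\begin{prop}\label{prop:vanishing}
Let $(W,D)$ be a proper Du Bois pair with ideal sheaf $\JJ$. Let $\Delta\subseteq D$ be a closed subset such that $W^\circ=W\smallsetminus\Delta$ is affine. If $\JJ|_{W^\circ}$ is Cohen--Macaulay of pure dimension $\delta$, then $H^i(W,\JJ)=0$ for $i\neq\delta$.
\end{prop}

\begin{proof}
Let $\mathfrak a$ be the ideal of $\Delta$, and let $j$ be the inclusion of $W\smallsetminus D$. For every $k$, the sheaf $\mathfrak a^k\JJ$ agrees with $\OO_W$ off $D$. Hence, in the analytic topology, the inclusion $j_!\C\to\JJ$ factors through $\mathfrak a^k\JJ$. By (D5) and GAGA, the map
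\[H^i(W,\mathfrak a^k\JJ)\longrightarrow H^i(W,\JJ)\]
is surjective.

Let $\omega^\bullet$ be the normalized dualizing complex of $W$. By Grothendieck duality, $H^i(W,\JJ)^*$ injects into $\Ext^{-i}(\mathfrak a^k\JJ,\omega^\bullet)$ for every $k$. It therefore injects into
\[\varinjlim_k\,\Ext^{-i}_W(\mathfrak a^k\JJ,\omega^\bullet)=\Ext^{-i}_{W^\circ}(\JJ|_{W^\circ},\omega^\bullet|_{W^\circ}).\]
This equality is Deligne's formula \cite{deligne}, applied to the terms of an injective resolution of $\omega^\bullet$.

As $W^\circ$ is affine, the right-hand side is the space of sections of the sheaf $\mathcal{E}xt^{-i}(\JJ,\omega^\bullet)|_{W^\circ}$. That sheaf vanishes for $i\neq\delta$ by the Cohen--Macaulay assumption.
\end{proof}

\section{Du Bois pairs from the Schubert perspective}\label{sec:schubert}

Throughout this section, $(Y,D)$, $f$ and $d$ are as in Theorem \ref{main1}. We put $\II=\II_D$, fix $w$, and abbreviate $\xi=\xi^w$. Pullbacks along projections are omitted from the notation.

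\subsection{The family of unipotent translates}
Define $a\colon N\times Y\to X$ by $a(u,p)=u\cdot f(p)$. Consider the subschemes
\[V=a^{-1}(X^w),\qquad V'=a^{-1}(\partial X^w)\cup\big(V\cap(N\times D)\big).\]

\begin{lem}\label{lem:local}
The pair $(V,V')$ is a Du Bois pair, and its ideal sheaf is quasi-isomorphic to $\II\otimes^{L}La^*\xi$. Away from $a^{-1}(\partial X^w)$, this sheaf is Cohen--Macaulay of pure dimension $\dim N+d-\ell(w)$.
\end{lem}

\begin{proof}
Multiplication $B^-\times N\to G$ is an open immersion. The map $G\times X\to X\times X$ given by $(g,x)\mapsto(x,gx)$ is smooth. It follows that
\[\varphi\colon B^-\times N\times Y\to Y\times X,\qquad(b,u,p)\mapsto(p,\,bu\cdot f(p)),\]
is smooth of relative dimension $\dim G-\dim X$.

Both $X^w$ and $\partial X^w$ are $B^-$-stable. So the preimage under $\varphi$ of the product of $(Y,D)$ and $(X^w,\partial X^w)$ is $(B^-\times V,\,B^-\times V')$. By Lemma \ref{lem:operations}(a) and (b), this is a Du Bois pair with ideal sheaf $\varphi^*(\II\boxtimes\xi)$. The variety $B^-$ is open in an affine space. Applying Lemma \ref{lem:operations}(c) to its coordinates, we find that $(V,V')$ is a Du Bois pair.

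Since $\varphi$ is flat, $\varphi^*(\II\boxtimes\xi)=L\varphi^*(\II\boxtimes\xi)$. Since $\xi$ is $B^-$-equivariant, this complex is the pullback of $\II\otimes^LLa^*\xi$ along the faithfully flat projection to $N\times Y$. Thus $\II\otimes^LLa^*\xi$ has homology only in degree zero, and the natural map $\II\otimes a^*\xi\to\OO_V$ identifies it with the ideal of $V'$.

Finally, over the open cell of $X^w$, the sheaf $\II\boxtimes\xi$ is Cohen--Macaulay of pure dimension $d+\dim X-\ell(w)$. Pulling back by $\varphi$ and removing the factor $B^-$ gives the last claim.
\end{proof}

\subsection{Mixing spaces}
The following construction is taken from \cite{agm}. Fix $m=(m_1,\ldots,m_l)\in\mathbb Z_{\geq0}^l$ and write $|m|=\sum m_i$. Let $T$ act on
\[\mathbb E=\prod_i(\C^{m_i+1}\smallsetminus\{0\}),\]
scaling the $i$-th factor by $\alpha_i$. The simple roots are a basis of the character lattice. Hence $\mathbb E$ is a principal $T$-bundle over $\PP=\prod_i\PP^{m_i}$, trivial on the standard affine charts.

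For a $T$-scheme $Z$, let $Z_\PP=(\mathbb E\times Z)/T$, and use the same subscript for equivariant sheaves and maps. The character $\alpha_i$ becomes the bundle $\OO(1)$ from the $i$-th factor.

Let $\partial\PP$ be the complement of one standard chart, so that $\OO(-\partial\PP)=\OO(-1,\ldots,-1)$. On $\PP^k$ we have
\[\chi\big((\OO(-1)-1)^j\cdot\OO(-1)\big)=\begin{cases}(-1)^k&\text{if }j=k,\\0&\text{otherwise.}\end{cases}\]
Expand an element $c\in R(T)$ as a power series in the $z_i$. Its coefficient of $z^m$ is then
\begin{equation}\label{eq:coefficient}
[z^m]\,c=(-1)^{|m|}\,\chi\big(\PP,\,c_\PP\cdot\OO(-\partial\PP)\big).
\end{equation}

It is enough to control these coefficients, for the following reason.

\begin{lem}\label{lem:polynomial}
If all the power series coefficients of $c\in R(T)$ are non-negative, then $c$ is a polynomial in $z_1,\ldots,z_l$.
\end{lem}

\begin{proof}
The element $c$ is a Laurent polynomial in the $1+z_i$. Suppose that a negative power of $1+z_1$ occurs. Extracting the coefficient of a suitable monomial in $z_2,\ldots,z_l$ gives a Laurent polynomial in $1+z_1$ that has a pole and has non-negative Taylor coefficients. For large $k$, its $k$-th coefficient equals $(-1)^kq(k)$ for some non-zero polynomial $q$. This is a contradiction. The same argument applies to each variable.
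\end{proof}

\subsection{The positivity theorem}

\begin{teo}\label{thm:positivity}
The class $[f_*\II]$ is $d$-positive.
\end{teo}

\begin{proof}
Let $a_w$ be its coefficient at $[\OO_{X_w}]$. Fix $m$, and put $\delta=d-\ell(w)+|m|$. By (S1), equation \eqref{eq:coefficient} and the projection formula,
\begin{equation}\label{eq:target}
(-1)^{|m|}[z^m]\,a_w=\chi\big(Y_\PP,\ \II_\PP(-\partial\PP)\otimes^LLf_\PP^*\xi_\PP\big).
\end{equation}
By Lemma \ref{lem:polynomial}, it suffices to show that $(-1)^\delta$ times the right-hand side is non-negative.

\smallskip
\emph{Step 1: a family of maps.} Every positive root is a non-negative combination of simple roots, so the vector bundle $\mathfrak n_\PP$ is globally generated. Let $\Gamma$ be its space of sections. Its elements are the equivariant maps $\gamma\colon\mathbb E\to\mathfrak n$. Define
\[A\colon\Gamma\times Y_\PP\to X_\PP,\qquad(\gamma,[e,p])\mapsto[e,\ \exp(\gamma(e))\cdot f(p)].\]
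At $\gamma=0$ this map is $f_\PP$.

Put $\mathcal W=A^{-1}(X^w_\PP)$. Let $\Delta\subseteq\mathcal W$ be the union of the preimages of $\partial\PP$ and $(\partial X^w)_\PP$. Let $\mathcal W'$ be the union of $\Delta$ and $\mathcal W\cap(\Gamma\times D_\PP)$.

Over a standard chart $O\subseteq\PP$, evaluation $\Gamma\times O\to\mathfrak n\times O$ is a surjection of vector bundles. Also, $\exp\colon\mathfrak n\to N$ is an isomorphism. Thus $A$ factors as
\[\Gamma\times O\times Y\xrightarrow{\ \psi\ }O\times N\times Y\xrightarrow{\ \mathrm{id}\times a\ }O\times X,\]
where $\psi$ is smooth of relative dimension $\dim\Gamma-\dim N$. Over $O$, the pair $(\mathcal W,\mathcal W')$ is the preimage under $\psi$ of the product of $(O,O\cap\partial\PP)$ and $(V,V')$. Lemmas \ref{lem:operations} and \ref{lem:local} now give the following.
\begin{itemize}
\item The pair $(\mathcal W,\mathcal W')$ is a Du Bois pair.
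\item Its ideal sheaf $\JJ$ is quasi-isomorphic to $\II_\PP(-\partial\PP)\otimes^LLA^*\xi_\PP$.
\item On $\mathcal W\smallsetminus\Delta$, the sheaf $\JJ$ is Cohen--Macaulay of pure dimension $\dim\Gamma+\delta$.
\end{itemize}

\smallskip
\emph{Step 2: a general fibre.} Apply Lemma \ref{lem:operations}(c) successively to the coordinates $x_i$ of $\Gamma$. We obtain a point $\gamma$ such that each $x_i-\gamma_i$ is a non-zero-divisor on $\JJ$ modulo the preceding ones, and such that $(\mathcal W_\gamma,\mathcal W'_\gamma)$ is a proper Du Bois pair. Its ideal sheaf is the restriction $\JJ_\gamma$. Off $\Delta_\gamma$, this sheaf is Cohen--Macaulay of pure dimension $\delta$.

The scheme $\mathcal W_\gamma\smallsetminus\Delta_\gamma$ is finite over
\[(\PP\smallsetminus\partial\PP)\times(X^w\smallsetminus\partial X^w).\]
This product is an affine space, so $\mathcal W_\gamma\smallsetminus\Delta_\gamma$ is affine. Proposition \ref{prop:vanishing} yields $(-1)^\delta\chi(\JJ_\gamma)\geq0$.

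\smallskip
\emph{Step 3: comparison with $\gamma=0$.} Since $X_\PP$ is smooth, $\xi_\PP$ has a finite locally free resolution $K^\bullet$. The terms of the complex
\[C^\bullet=\II_\PP(-\partial\PP)\otimes A^*K^\bullet\]
are flat over $\Gamma$. Hence the Euler characteristic of the restriction of $C^\bullet$ to a fibre does not depend on the fibre.

Over $0$, this Euler characteristic is the right-hand side of \eqref{eq:target}. Over $\gamma$, the restriction resolves $\JJ_\gamma$. This is because $C^\bullet$ resolves $\JJ$, and the $x_i-\gamma_i$ are successive non-zero-divisors on $\JJ$. Therefore the right-hand side of \eqref{eq:target} equals $\chi(\JJ_\gamma)$, which has the required sign.
\end{proof}

The case $m=0$ of the proof makes no use of the torus action. So the corresponding statement in $K(X)$ holds for pairs without an action of $T$.

Taking $D=\varnothing$, and using (D1), (S2) and Lemma \ref{lem:unions}, we get the following.

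\begin{cor}
Let $Y\subseteq X$ be a $T$-stable Cohen--Macaulay closed subscheme of pure dimension $d$. If $Y$ is semi-log canonical, or is a reduced union of Richardson varieties, then $[\OO_Y]$ is $d$-positive.
\end{cor}

\begin{ex}
Neither hypothesis can be dropped from the non-equivariant statement. Two planes in $\PP^4$ that meet in a point form a Du Bois scheme of class $2[\OO_{\PP^2}]-[\OO_{\PP^0}]$. A double line in $\PP^3$ with nilpotent ideal $\OO_{\PP^1}(1)$ is Cohen--Macaulay of class $2[\OO_{\PP^1}]+[\OO_{\PP^0}]$. In both cases the last sign is wrong.
\end{ex}

\section{Positivity for matroids}\label{sec:matroids}

\subsection{Half-open base polytopes}
Let $\Poly$ be a polytope, and let $q$ be a rational point of its affine hull that lies on no facet hyperplane. A facet is \emph{visible} if its hyperplane separates $q$ from the relative interior of $\Poly$. Let $\Poly^q$ be obtained from $\Poly$ by removing the visible facets $F_1,\ldots,F_s$. Then
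\[\one_{\Poly^q}=\sum_{S\subseteq[s]}(-1)^{|S|}\one_{F_S},\qquad\text{where } F_S=\Poly\cap\bigcap_{i\in S}F_i.\]
For $\Poly=\Poly(\M)$ we accordingly define
\[y^q(\M)=\sum_{S\subseteq[s]}(-1)^{|S|}y(F_S).\]
Here a face stands for its matroid, and the empty face contributes zero.

\begin{prop}\label{prop:halfopen}
If $\M$ is realizable over $\C$, then $y^q(\M)$ is $\dim\Poly(\M)$-positive.
\end{prop}

\begin{proof}
Let $Y$ be the torus orbit closure of a realization. Let $D\subseteq Y$ be the union of the divisors attached to the visible facets. By (M1) and Lemma \ref{lem:unions}, $(Y,D)$ is a Du Bois pair. Intersections of unions of orbit closures are reduced, so repeated use of the Mayer--Vietoris sequence gives $[\II_D]=y^q(\M)$.

By Theorem \ref{thm:positivity}, it remains to check that $\II_D$ is Cohen--Macaulay of dimension $\dim Y$. Locally it is a conic divisorial ideal in the sense of Bruns and Gubeladze \cite{bruns-gubeladze}, and we recall their argument.

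The chart at a vertex $v$ has coordinate ring $R=\C[C\cap\Lambda]$. Here $C$ is the cone spanned by $\Poly(\M)-v$, and $\Lambda$ is the lattice in its linear span. The ideal of $D$ is spanned by the monomials that lie on no visible facet of $C$.

Put $\theta=\varepsilon(q-v)$, with $\varepsilon>0$ small and rational. The primitive inner normal of a facet of $C$ takes a value in $(-1,0)$ at $\theta$ if the facet is visible, and a value in $(0,1)$ otherwise. Hence the ideal is spanned by those $\mu\in\Lambda$ for which $\mu+\theta\in C$.

Choose $k\geq1$ with $\theta\in\frac1k\Lambda$, and put $R'=\C[C\cap\frac1k\Lambda]$. Decomposing $R'$ along the cosets of $\Lambda$, we see that the ideal is isomorphic to a direct summand of the $R$-module $R'$. The ring $R'$ is finite over $R$, and it is Cohen--Macaulay by Hochster's theorem \cite{hochster}. So the ideal is a maximal Cohen--Macaulay $R$-module.
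\end{proof}

\subsection{Piecewise realizable matroids}
Half-open polytopes turn identities that hold almost everywhere into exact ones. This device is due to K\"oppe and Verdoolaege \cite{koppe}.

\begin{teo}\label{thm:tiling}
Let $\N_1,\ldots,\N_t$ and $\M_1,\ldots,\M_s$ be matroids whose polytopes have the same affine hull, of dimension $d$. Assume that the $\M_i$ are realizable over $\C$, and that the relative interiors of the $\Poly(\N_j)$ have a common point. Suppose that
\[\sum_jc_j\one_{\Poly(\N_j)}=\sum_i\lambda_i\one_{\Poly(\M_i)}\]
almost everywhere on the affine hull, where $c_j\in\mathbb Z$ and $\lambda_i\geq0$. Then $\sum_jc_j\,y(\N_j)$ is $d$-positive.
\end{teo}

\begin{proof}
Consider the arrangement of all facet hyperplanes of these polytopes. Both sides of the identity are constant on each open chamber, so they agree on each open chamber. Choose a rational point $q$ that lies in an open chamber and in every $\Poly(\N_j)$.

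Let $x$ be any point of the affine hull. For small $\varepsilon>0$, the point $x_\varepsilon=x+\varepsilon(q-x)$ lies in an open chamber. Moreover, for each of our polytopes $\Poly$, we have $x_\varepsilon\in\Poly$ if and only if $x\in\Poly^q$. No facet of $\Poly(\N_j)$ is visible from $q$. Evaluating the identity at $x_\varepsilon$ therefore shows that
\[\sum_jc_j\one_{\Poly(\N_j)}=\sum_i\lambda_i\one_{\Poly(\M_i)^q}\]
holds everywhere. By (M2),
\[\sum_jc_j\,y(\N_j)=\sum_i\lambda_i\,y^q(\M_i).\]
The coefficients on the left are integers, and by Proposition \ref{prop:halfopen} they have the required signs.
\end{proof}

The case $t=1$ and $c_1=1$ is the following.

\begin{cor}\label{cor:piecewise}
Every piecewise realizable matroid satisfies Conjecture \ref{conj}.
\end{cor}

Taking $t=2$, with coefficients $1$ and $-1$, gives a comparison between two matroids.

\begin{cor}\label{cor:monotone}
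Suppose that a matroid subdivision of $\Poly(\M)$ has $\Poly(\N)$ as a maximal cell, and that all its other maximal cells are realizable over $\C$. Then $y(\M)-y(\N)$ is $\dim\Poly(\M)$-positive.
\end{cor}

\subsection{Relaxations}
Let $\M$ be a matroid of rank $r$. A subset $A$ of its ground set is \emph{stressed} if $\M|_A$ and $\M/A$ are both uniform. In that case, adding to the bases all the $r$-sets $S$ with $|S\cap A|>\rk(A)$ produces a matroid $\tm$, called the \emph{relaxation} of $A$. This was proved for hyperplanes in \cite{fnv} and in general in \cite{ferroni-schroter}.

\begin{teo}\label{thm:relax}
Let $d=\dim\Poly(\tm)$. If $\dim\Poly(\M)=d$, then $y(\tm)-y(\M)$ is $d$-positive. Otherwise $\tm$ is realizable over $\C$. In either case, Conjecture \ref{conj} for $\M$ implies Conjecture \ref{conj} for $\tm$.
\end{teo}

\begin{proof}
We may assume that $\tm\neq\M$. Put $s=\rk(A)$. Since $A$ is stressed, every $r$-set that meets $A$ in exactly $s$ elements is a basis of $\M$.

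The linear function $x(A)=\sum_{i\in A}x_i$ changes by at most one along an edge of $\Poly(\tm)$. So cutting this polytope with the hyperplane $x(A)=s$ creates no new vertices. The part where $x(A)\leq s$ is $\Poly(\M)$. The part where $x(A)\geq s$ is $\Poly(\mathsf S)$, where the bases of $\mathsf S$ are all the $r$-sets that meet $A$ in at least $s$ elements. The matroid $\mathsf S$ is a Schubert matroid, and hence is realizable over $\C$.

Some vertex of $\Poly(\tm)$ satisfies $x(A)>s$, so $\dim\Poly(\mathsf S)=d$. If also $\dim\Poly(\M)=d$, then Corollary \ref{cor:monotone} applies. If not, then no vertex satisfies $x(A)<s$, and so $\tm=\mathsf S$. The last claim follows because a sum of $d$-positive classes is $d$-positive.
\end{proof}

Successive relaxations turn any \emph{elementary split} matroid into a uniform one \cite{ferroni-schroter}. This class contains all paving matroids.

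\begin{cor}\label{cor:uniform}
Let $\M$ be a connected matroid of rank $r$ on $n$ elements. If $\M$ is elementary split, or is realizable over $\C$, then $y(\U_{r,n})-y(\M)$ is $(n-1)$-positive.
\end{cor}

\begin{proof}
In the first case, apply Theorem \ref{thm:relax} to each relaxation in turn. All the polytopes that occur have dimension $n-1$.

In the second case, let $A_0$ and $A_1$ be $r\times n$ matrices realizing $\M$ and $\U_{r,n}$. The $t$-adic valuations of the maximal minors of $A_0+tA_1$ induce a matroid subdivision of $\Poly(\U_{r,n})$. Its cells are realizable over the residue field $\C$ \cite{kapranov}. The minors of valuation zero give the cell $\Poly(\M)$, so Corollary \ref{cor:monotone} applies.
\end{proof}

\begin{ex}
The V\'amos and non-Pappus matroids are circuit-hyperplane relaxations of $\C$-realizable matroids. Hence they satisfy Conjecture \ref{conj}.

For a large family of a different kind, let $r\geq5$ and $k=\lfloor r/2\rfloor$, and put $u=e_1+\cdots+e_r\in\C^r$. The $2r$ vectors $e_i$ and $e_i-u/k$ realize a tipless spike of rank $r$. The transversal that uses the second vector exactly for $i\in S$ has determinant $1-|S|/k$. So there are $\binom rk$ dependent transversals, and each of them is a circuit-hyperplane.

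Relaxing any subfamily of these gives a piecewise realizable matroid. We thus obtain $2^{\binom rk}$ matroids on $2r$ elements for which Conjecture \ref{conj} holds. None of them is paving, since all have circuits of size four. By Nelson's bound \cite{nelson}, for $r\geq6$ at most $2^{2r^3}$ of them are realizable over some field.
\end{ex}

\end{document}
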